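\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\np}{\medskip\noindent}
\newcommand{\point}[1]{\np\refstepcounter{subsection}{\bf\thesubsection. #1.}}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
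\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Index of Seaweed Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the index of every seaweed subalgebra of $\gl(m|n)$ and of $\osp(m|2n)$, i.e., the superdimension of the stabilizer of a generic even linear functional. The even part of the index is given by the classical formulas of Dergachev--Kirillov and Tauvel--Yu--Joseph, and our subject is the odd part. For $\gl(m|n)$ we read it off a graph whose vertices are odd roots. For instance, the parabolic subalgebra with two blocks of superdimensions $(a|b)$ and $(c|d)$ has even index $\gcd(a,c)+\gcd(b,d)$ and odd index $|ad-bc|$. For $\osp(m|2n)$ we reduce the computation to a parabolic subalgebra and give a closed formula in that case.

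\np
The proofs take place in a larger class of Lie superalgebras, which we call generalized seaweeds. This class is closed under an operation of refinement that preserves the odd index and terminates in an algebra whose index can be computed directly. As a consequence we find all seaweeds of these two series which satisfy Bell's criterion for primeness of the enveloping algebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\np
The index of a Lie algebra, the smallest dimension of the stabilizer of a linear functional, was introduced by Dixmier in his work on enveloping algebras, see \cite{Di}. For a reductive algebra it equals the rank, but already for parabolic subalgebras it depends on the data in an arithmetic way. Elashvili found that a parabolic subalgebra of $\gl(a+c)$ with blocks of sizes $a$ and $c$ has index $\gcd(a,c)$. Dergachev and Kirillov, \cite{DK}, placed this formula in the setting of seaweeds, the intersections of two parabolic subalgebras containing opposite Borel subalgebras. They expressed the index of a seaweed of $\gl(n)$ through the components of a meander. Panyushev, \cite{Pa}, gave inductive formulas for classical Lie algebras. A formula valid in all types was conjectured by Tauvel and Yu, \cite{TY}, and proved by Joseph, \cite{Jo2}.

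\np
For a Lie superalgebra $\fq=\fq_0\oplus\fq_1$, a functional $f\in\fq_0^*$ defines a bilinear form $f([x,y])$ which is skew-symmetric on $\fq_0$ and symmetric on $\fq_1$. The index is therefore a pair $(\ind_0\fq\,|\,\ind_1\fq)$ of generic coranks. The first number is the index of the Lie algebra $\fq_0$. The second one is specific to superalgebras. The forms it measures appear in Kac's description of the simple modules over solvable Lie superalgebras, \cite{Ka}, and Bell, \cite{Be}, proved that the enveloping algebra $U(\fq)$ is prime whenever $\ind_1\fq=0$. Recently Goodwin and Renforth, \cite{GR}, have studied the index of Borel subalgebras of basic classical Lie superalgebras. We are not aware of a formula for parabolic subalgebras or for seaweeds, even in $\gl(m|n)$.

\np
Our aim is to compute $\ind_1\fq$ for all seaweeds $\fq$ of $\gl(m|n)$ and $\osp(m|2n)$, with respect to all Borel subalgebras. Two features of the even theory are missing here. The longest element of the Weyl group need not send a positive odd root to a negative one. Moreover, Panyushev's induction branches according to a comparison of the sizes of two blocks, and this comparison may have different outcomes for the even and the odd dimensions.

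\np
For $\gl(m|n)$ the answer is as follows. Let $\fl^+$ and $\fl^-$ be the Levi subalgebras of the two parabolic subalgebras defining $\fq$, and let $w^\pm$ be the longest element of the Weyl group of $\fl^\pm_0$. Join every odd root $\alpha$ of $\fl^\pm$ to $w^\pm\alpha$. For a connected component $C$ of the resulting graph set
\[
\chi(C)=\#\{\alpha\in C \mid \alpha \text{ is a root of }\fq\}-\#\{\alpha\in C\mid -\alpha\text{ is a root of }\fq\}.
\]
Theorem \ref{thm:gl} states that
\[
\ind_1\fq=\sum_C\max(\chi(C),0).
\]
For $\osp(m|2n)$, Theorem \ref{thm:osp} expresses the odd index as a count of pairs of basis vectors plus the odd index of an explicit parabolic subalgebra. The latter is computed in Theorem \ref{thm:par}.

\np
A seaweed consists of a Levi subalgebra and two commuting nilradicals. We keep this structure but no longer require the Levi subalgebra to be all of $\fl^+\cap\fl^-$. The resulting generalized seaweeds are usually not subalgebras of the original superalgebra. Their advantage is that the Levi subalgebra can be made smaller, along the cuts prescribed by $w^+$ and $w^-$, without changing the odd index, see Theorem \ref{thm:ref}. This procedure is analogous to B\'edard's iterated refinement of parabolic subgroups, \cite{Bd}. The normal form we use for functionals comes from the cascade of Kostant and Joseph, \cite{Jo1}, \cite{Ko}, as it does in the even case.

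\np
We consider even functionals only. Admitting inhomogeneous functionals leads to a different invariant, about which we make no claim. Our results also cover $\fsl(m|n)$, $\mathfrak{psl}(n|n)$, and $D(2,1;\alpha)$. They do not cover the finitely many seaweeds of $F(4)$ and $G(3)$.

\np
Section \ref{sec:def} fixes the notation and recalls two tools. Generalized seaweeds are introduced in Section \ref{sec:gen}. In Section \ref{sec:ref} we show that refinement preserves the odd index, and we compute the index when no further refinement is possible. Sections \ref{sec:gl} and \ref{sec:osp} apply these results to $\gl(m|n)$ and $\osp(m|2n)$ respectively.

\section{Definitions and elementary properties}\label{sec:def}

\point{The index}
All spaces are finite dimensional over $\CC$, and the subscripts $0$ and $1$ on a superspace denote its even and odd parts. The corank of a quadratic form is the dimension of the radical of the associated symmetric bilinear form.

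\begin{definition}
Let $\fq$ be a Lie superalgebra. For $f\in\fq_0^*$, let $\Phi_f$ be the quadratic form
\[
\Phi_f(X)=\tfrac12 f([X,X]),\qquad X\in\fq_1 .
\]
The {\it odd index} of $\fq$ is $\ind_1\fq=\min_f\corank\Phi_f$. The {\it even index} $\ind_0\fq$ is the index of the Lie algebra $\fq_0$.
\end{definition}

\np
Thus $(\ind_0\fq\,|\,\ind_1\fq)$ is the superdimension of the stabilizer in $\fq$ of a generic $f\in\fq_0^*$. The odd index depends only on the bracket $\fq_1\times\fq_1\to\fq_0$.

\np
In a family of quadratic forms parametrized by an irreducible variety, the smallest corank is attained on a dense open set. Hence, if such a family is an orthogonal sum of several families, its smallest corank is the sum of their smallest coranks. This holds even if the summands depend on common parameters, and we use it repeatedly.

\point{Seaweeds}\label{sec:seaweeds}
Let $\fg$ be $\gl(m|n)$ or $\osp(m|2n)$, with diagonal Cartan subalgebra $\fh$ and roots $\Delta$. A real element $\zeta\in\fh$ on which no root vanishes defines a positive system $\Delta^+$. We call a real element $\xi\in\fh$ {\it dominant} if $\alpha(\xi)\geq0$ for all $\alpha\in\Delta^+$.

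\begin{definition}
The {\it seaweed} defined by two dominant elements $\xi^+$ and $\xi^-$ is
\[
\fq=\fh\oplus\bigoplus_{\alpha(\xi^+)\leq0\leq\alpha(\xi^-)}\fg_\alpha .
\]
We denote the centralizer of $\xi^\pm$ in $\fg$ by $\fl^\pm$.
\end{definition}

\np
Equivalently, $\fq$ is spanned by $\fh$, the positive root spaces of $\fl^+$, and the negative root spaces of $\fl^-$. The parabolic subalgebras are the seaweeds with $\xi^+=0$. Since $\fq_0$ is a seaweed of the reductive Lie algebra $\fg_0$, the even index is known from \cite{DK}, \cite{Pa}, and \cite{Jo2}.

\np
Set $\fk=\fl^+\cap\fl^-$. Let $\fn^+$ be the sum of the root spaces with $\alpha(\xi^+)=0<\alpha(\xi^-)$, and let $\fn^-$ be the sum of those with $\alpha(\xi^+)<0=\alpha(\xi^-)$. No element of $\Delta\cup\{0\}$ takes values of strictly opposite signs on two dominant elements. Therefore
\begin{equation}\label{eq:tri}
\fq=\fk\ltimes(\fn^+\oplus\fn^-),\qquad [\fn^+,\fn^-]=0 .
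\end{equation}

\point{Two tools}
The first tool eliminates variables which enter a quadratic form linearly.

\begin{proposition}\label{prop:lag}
Let $T:L\to M$ be a linear map and let $R$ be a quadratic form on $L$. The quadratic form $\Phi(y,x)=y(Tx)+R(x)$ on $M^*\oplus L$ satisfies
\[
\corank\Phi=\dim\coker T+\corank (R|_{\ker T}).
\]
\end{proposition}

\begin{proof}
Write $R(\cdot,\cdot)$ for the polarization of $R$. The pair $(y,x)$ lies in the radical of $\Phi$ if and only if $Tx=0$ and $T^*y+R(x,\cdot)=0$. The image of $T^*$ is the annihilator of $\ker T$. Hence $(y,x)\mapsto x$ maps the radical of $\Phi$ onto the radical of $R|_{\ker T}$, with kernel $\ker T^*$.
\end{proof}

\np
The second tool is a special case of a theorem of Kostant and Joseph, see \cite{Jo1} and \cite{Ko}.

\begin{theorem}\label{thm:cascade}
Let $B$ be the standard Borel subgroup of $GL(k)$ or $Sp(2k)$, and let $\fn$ be the Lie algebra of its unipotent radical. Let $f\in\fn^*$ be nonzero on the root spaces of
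\[
\varepsilon_i-\varepsilon_{k+1-i}\ \ (1\leq i\leq k/2)\ \text{ for } GL(k),\qquad 2\delta_i\ \ (1\leq i\leq k)\ \text{ for } Sp(2k),
\]
and zero on the remaining root spaces. Then the orbit $B\cdot f$ is open in $\fn^*$.
\end{theorem}

\np
If $\fn'\subset\fn$ is $B$-stable, the restriction map $\fn^*\to(\fn')^*$ is surjective and equivariant. So the orbit of $f|_{\fn'}$ is open as well.

\section{Generalized seaweeds}\label{sec:gen}

\point{Definition}
Let $I=I_0\sqcup I_1$ be a finite set of even and odd {\it indices}, where each of $I_0$ and $I_1$ is totally ordered.

\begin{definition}
A {\it diagram} $D$ on $I$ consists of the following data:
\begin{enumerate}
\item[(i)] a surjection $c:I\to\{1,\dots,N\}$ which is weakly increasing on $I_0$ and on $I_1$; its fibres are the {\it cells};
\item[(ii)] two partitions of the ordered set of cells into intervals, the {\it upper blocks} and the {\it lower blocks};
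\item[(iii)] a {\it core} $K$, which is either empty or the last upper block, and a possibly zero superspace $Z$ with a nondegenerate even supersymmetric form.
\end{enumerate}
The blocks other than the core are called {\it linear}. An upper and a lower block are regarded as different even if they consist of the same cells.
\end{definition}

\np
We identify a cell with its number. Let $V_s$ be the superspace with basis indexed by the cell $s$, let $(a_s|b_s)$ be its superdimension, and set
\[
\fk=\bigoplus_s\gl(V_s)\oplus\osp(Z).
\]
For a linear block $A$ let $V_A=\bigoplus_{s\in A}V_s$. Let $\fn_A\subset\gl(V_A)$ be the sum of the spaces $\Hom(V_t,V_s)$ with $s<t$ if $A$ is upper, and with $s>t$ if $A$ is lower. For the core, consider the orthosymplectic space
\[
W=\bigoplus_{s\in K}(V_s\oplus V_s^*)\oplus Z,
\]
graded so that $V_s$, $Z$, and $V_s^*$ have degrees $N+1-s$, $0$, and $-(N+1-s)$. Let $\fp_K$ and $\fn_K$ be the parts of $\osp(W)$ of nonnegative and of positive degree. Then $\fp_K$ is a parabolic subalgebra with Levi subalgebra $\bigoplus_{s\in K}\gl(V_s)\oplus\osp(Z)$. The algebra $\fk$ acts naturally on every $\fn_A$, including $\fn_K$.

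\begin{definition}
The {\it generalized seaweed} of $D$ is
\[
\fq(D)=\fk\ltimes\bigoplus_A\fn_A ,
\]
where $A$ runs over all blocks and different summands $\fn_A$ commute.
\end{definition}

\point{The diagram of a seaweed}\label{sec:diagram}
We call a diagram {\it coarse} if any two indices which lie in the same upper block and in the same lower block lie in the same cell. Every seaweed $\fq$ has a diagram, constructed as follows.

\np
{\bf (i)} Let $\fg=\gl(m|n)$. Number the weights $\nu_i$, $i\in I=\{1,\dots,m+n\}$, of the natural module so that $\nu_i(\zeta)$ decreases. The parity of $i$ is that of the corresponding weight vector. The upper blocks are the level sets of $i\mapsto\nu_i(\xi^+)$, the lower blocks are those of $i\mapsto\nu_i(\xi^-)$, and the cells are their nonempty intersections. The core is empty and $Z=0$. By \eqref{eq:tri}, $\fq\cong\fq(D)$.

\np
Now let $\fg=\osp(m|2n)$. After perturbing $\zeta$ we may write the nonzero weights of the natural module as $\pm\nu_1,\dots,\pm\nu_l$ with $\nu_1(\zeta)>\dots>\nu_l(\zeta)>0$. The roots $\nu_i\pm\nu_j$, $i<j$, are positive, so a dominant $\xi$ satisfies
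\[
\nu_1(\xi)\geq\dots\geq\nu_{l-1}(\xi)\geq|\nu_l(\xi)| .
\]
Moreover $\nu_l(\xi)\geq0$ unless $m$ is even and the index $l$ belongs to an even weight vector. In that case no multiple of $\nu_l$ is a root, and we are free to replace $\nu_l$ by $-\nu_l$. This leaves two possibilities.

\np
{\bf (ii)} Both $\nu_l(\xi^+)$ and $\nu_l(\xi^-)$ are nonnegative. The sets $J^\pm=\{i\mid\nu_i(\xi^\pm)=0\}$ are final segments of $\{1,\dots,l\}$. Replacing $(\zeta,\xi^+,\xi^-)$ by $(-\zeta,-\xi^-,-\xi^+)$ preserves $\fq$ and interchanges $J^+$ and $J^-$, so we may assume that $J^-\subset J^+$. On $I=\{1,\dots,l\}\setminus J^-$ define blocks and cells as in (i). The core is $J^+\setminus J^-$, and $Z$ is the kernel of $\xi^-$ in the natural module. Again $\fq\cong\fq(D)$.

\np
{\bf (iii)} We have $\nu_l(\xi^+)>0>\nu_l(\xi^-)$. For Lie algebras these are the seaweeds with crossing of \cite{PY}. On $I=\{1,\dots,l\}$ take as upper and lower blocks the level sets of $|\nu_i(\xi^+)|$ and of $|\nu_i(\xi^-)|$. The cells are their nonempty intersections, except that $l$ forms a cell by itself. The core is empty and $Z=0$. Here $\fq$ differs from $\fq(D)$ only in the sign with which the factor $\gl(1|0)$ of the last cell acts on $\fn^-$. This sign does not enter the bracket of two odd elements.

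\np
We have proved the following statement.

\begin{proposition}\label{prop:diagram}
If $D$ is the diagram of a seaweed $\fq$, then $\ind_1\fq=\ind_1\fq(D)$. Moreover, $D$ is coarse or has empty core.
\end{proposition}

\point{Reversals}
Let $A$ be a linear block of a diagram $D$. The {\it reversal} $w_A$ is the involution of the indices in $A$ which reverses the order of the even indices and the order of the odd indices. For indices $i,j$ in $A$ set
\[
\sigma_A(i,j)=\begin{cases}\sign(c(j)-c(i))&\text{if $A$ is upper,}\\ \sign(c(i)-c(j))&\text{if $A$ is lower.}\end{cases}
\]
The matrix unit $E_{ij}$ belongs to $\fn_A$ exactly when $\sigma_A(i,j)=1$. Define $f_A\in(\fn_A)_0^*$ by
\[
f_A(X)=\sum_{\sigma_A(i,w_Ai)=1}X_{i,\,w_Ai}.
\]
Let $H=\prod_sGL((V_s)_0)\times GL((V_s)_1)$, and let $N_A=\exp\operatorname{ad}(\fn_A)_0$. These groups act on $\fq(D)$ by automorphisms, so they preserve the corank of $\Phi_f$.

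\begin{proposition}\label{prop:slice}
The odd index of $\fq(D)$ is the smallest corank of $\Phi_f$ as $f$ runs over either of the following sets:
\begin{enumerate}
\item[(i)] the functionals whose restriction to $(\fn_A)_0$ equals $f_A$, for one given linear block $A$;
\item[(ii)] the functionals whose restriction to $(\fn_A)_0$ lies in $H\cdot f_A$ for every linear block $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:cascade} to the two general linear groups of $V_A$, using the reversed order of the bases if $A$ is lower. It shows that $N_AH\cdot f_A$ is open in $(\fn_A)^*_0$. Hence, for a generic $f$, the restriction of $f$ to each $(\fn_A)_0$ has the form $n_Ah_A\cdot f_A$ with $n_A\in N_A$ and $h_A\in H$. Applying $(n_Ah_A)^{-1}$ to $f$ proves (i). The group $N_A$ acts trivially on $\fn_{A'}$ for $A'\neq A$, so applying $\prod_An_A^{-1}$ proves (ii).
\end{proof}

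\point{The quadratic form of a block}\label{sec:tiles}
Fix a linear block $A$ and write $w=w_A$ and $\sigma=\sigma_A$. Let $\fr=\bigoplus_{A'\neq A}\fn_{A'}$. If $f$ restricts to $f_A$, then
\begin{equation}\label{eq:split}
\Phi_f=\Phi_A+\Phi_{\rm rest},\qquad \Phi_A(X)=\sum_{\sigma(i,wi)=1}(X_A^2)_{i,\,wi}.
\end{equation}
Here $X_A\in\gl(V_A)$ is the component of $X$ in $\bigoplus_{s\in A}\gl(V_s)\oplus\fn_A$. The form $\Phi_{\rm rest}$ is the one defined by $f$ on the subalgebra $\fk\oplus\fr$, and it does not involve the coordinates on $\fn_A$.

\np
A {\it position} is a pair $p=(i,j)$ of an even index $i$ and an odd index $j$ in $A$. Its {\it sign} is $\sigma(p)$. Set $P_p=(X_A)_{ij}$ and $Q_p=(X_A)_{ji}$. If the sign is $+$, then $P_p$ is a coordinate on $\fn_A$ and $Q_p=0$. If it is $-$, then $Q_p$ is a coordinate on $\fn_A$ and $P_p=0$. If it is $0$, then both are coordinates on $\fk$.

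\np
Partition the indices in $A$ into {\it arcs} $\{i,i'\}$, where $i'=wi$ and $\sigma(i,i')=1$, and singletons $\{i\}$, where $\sigma(i,wi)=0$. A {\it tile} is the product of an even part and an odd part of this partition. Expanding $X_A^2$ shows that $\Phi_A$ is the sum of the following contributions of the tiles.

\begin{itemize}
\item[--] A product of two arcs consists of $p_1=(i,j')$, $p_2=(i,j)$, $p_3=(i',j')$, and $p_4=(i',j)$. Writing $P_k$ and $Q_k$ for $P_{p_k}$ and $Q_{p_k}$, its contribution is
\begin{equation}\label{eq:tile}
P_1(Q_2+Q_3)+(P_2+P_3)Q_4 .
\end{equation}
\item[--] A product of an arc and a singleton consists of $p_1=(i,j)$ and $p_4=(i',j)$, or of $p_1=(i,j')$ and $p_4=(i,j)$. Its contribution is $P_1Q_4$.
\item[--] A product of two singletons contributes $0$.
\end{itemize}

\np
The difference of cell numbers which defines $\sigma$ decreases strictly along $p_1,p_2,p_4$ and along $p_1,p_3,p_4$. In a tile with two positions it decreases strictly from $p_1$ to $p_4$. Let $\bar p$ denote the position opposite to $p$ in its tile, so that $\bar p_1=p_4$, $\bar p_2=p_3$, and $\bar p=p$ in a tile with one position. Then $\sigma(wp)=\sigma(\bar p)$, where $w(i,j)=(wi,wj)$.

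\section{Refinements}\label{sec:ref}

\point{Definition}
Let $A$ be a linear block of a diagram $D$.

\begin{definition}
The {\it refinement of $D$ along $A$} is obtained by splitting every cell of $A$ into the level sets of $i\mapsto c(w_Ai)$, arranged in decreasing order of this value. The blocks and the core, as sets of indices, and the space $Z$ remain the same. A diagram is {\it stable} if it coincides with all of its refinements.
\end{definition}

\np
The function $c\circ w_A$ is weakly decreasing on the indices of each parity, so a refinement is again a diagram. It has the same reversals as $D$. A refinement which changes $D$ increases the number of cells. Consequently, finitely many refinements lead from $D$ to a stable diagram, which we call a {\it stabilization} of $D$.

\begin{example}\label{ex:32}
Consider the parabolic subalgebra of $\gl(3|2)$ with blocks of superdimensions $(2|1)$ and $(1|1)$. Denote the even indices by $1,2,3$ and the odd ones by $\bar1,\bar2$. There is one upper block, and the lower blocks are $\{1,2,\bar1\}$ and $\{3,\bar2\}$. Refining along the upper block, the first lower block, and the upper block again gives
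\[
\{1,2,\bar1\}\{3,\bar2\}\ \to\ \{1,\bar1\}\{2\}\{3,\bar2\}\ \to\ \{1\}\{\bar1\}\{2\}\{3,\bar2\}\ \to\ \{1\}\{\bar1\}\{2\}\{\bar2\}\{3\}.
\]
\end{example}

\point{Main theorem about refinements}

\begin{theorem}\label{thm:ref}
If $D'$ is a refinement of $D$, then $\ind_1\fq(D')=\ind_1\fq(D)$.
\end{theorem}

\begin{proof}
Let $D'$ be the refinement along $A$. We use the notation of Section \ref{sec:tiles}, with primes for $D'$. For indices $i,j$ in $A$ we have
\begin{equation}\label{eq:sign}
\sigma'(i,j)=\begin{cases}\sigma(i,j)&\text{if }\sigma(i,j)\neq0,\\ -\sigma(wi,wj)&\text{if }\sigma(i,j)=0.\end{cases}
\end{equation}
In particular, $D$ and $D'$ have the same arcs in $A$.

\np
Write $\fk=\fk'\oplus\fu\oplus\bar\fu$, where $\fu$ and $\bar\fu$ are spanned by the $E_{ij}$ with $\sigma(i,j)=0$ and $\sigma'(i,j)=1$ or $-1$ respectively. Then $\fq(D')$ and $\fq(D)$ have the same underlying superspace: $\fn'_A=\fn_A\oplus\fu$ and $\fr'=\fr\oplus\bar\fu$. The subspace $\fk'\oplus\bar\fu\oplus\fr$ is a subalgebra of both, with the same bracket.

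\np
Let $f$ restrict to $f_A$ on $(\fn_A)_0$, and let $f'$ be obtained from $f$ by replacing its values on $\fu_0$ by zero. Then $f'$ restricts to $f'_A$ on $(\fn'_A)_0$, and every functional with this property arises in this way. By \eqref{eq:split}, the form defined by $f'$ on $\fq(D')_1$ is
\begin{equation}\label{eq:prime}
\Phi'_{f'}=\Phi_A|_{\bar\fu=0}+\Phi_{\rm rest}|_{\fu=0}.
\end{equation}
By Proposition \ref{prop:slice}(i), it suffices to show that $\Phi_f$ and $\Phi'_{f'}$ are equivalent.

\np
The odd coordinates on $\fu\oplus\bar\fu$ are $P_p$ and $Q_p$ for the positions with $\sigma(p)=0\neq\sigma(\bar p)$. By \eqref{eq:sign}, the coordinate on $\fu$ is $Q_p$ if $\sigma(\bar p)=1$ and $P_p$ if $\sigma(\bar p)=-1$. Up to interchanging $p_2$ and $p_3$, the tiles containing such a position are listed below, with the coordinate on $\fu$ underlined.
\[
\begin{array}{c|l}
\text{signs}&\text{contribution to }\Phi_A\\ \hline
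(+,0,+,-)&P_1\,\underline{Q_2}+(P_2+P_3)\,Q_4\\[2pt]
(+,0,-,-)&P_1\,(Q_2+Q_3)+\underline{P_2}\,Q_4\\[2pt]
(0,-,-,-)&\underline{P_1}\,(Q_2+Q_3)\\[2pt]
(+,+,+,0)&(P_2+P_3)\,\underline{Q_4}\\[2pt]
(0,-)&\underline{P_1}\,Q_4\\[2pt]
(+,0)&P_1\,\underline{Q_4}
\end{array}
\]
Coordinates on $\bar\fu$ occur only in the first two rows. In the first row we take $P_2+P_3$ as a new coordinate in place of $P_3$, and in the second row we take $Q_2+Q_3$ in place of $Q_3$. The replaced coordinates belong to $\fn_A$ and do not occur in $\Phi_{\rm rest}$. Hence $\Phi_f$ is equivalent to $\Phi_A|_{\bar\fu=0}+\Phi_{\rm rest}$.

\np
The table also shows that
\[
\Phi_A|_{\bar\fu=0}=\sum_x x\,y_x+\Psi ,
\]
where $x$ runs over the coordinates on $\fu_1$. The linear forms $y_x$ are part of a coordinate system on $(\fn_A)_1$, and $\Psi$ involves neither the $x$ nor the $y_x$. Write $\Phi_{\rm rest}=\Phi_{\rm rest}|_{\fu=0}+\sum_xx\,\ell_x$, where the $\ell_x$ are linear forms on $(\fk\oplus\fr)_1$. Taking $y_x+\ell_x$ as a new coordinate in place of $y_x$ produces \eqref{eq:prime}.
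\end{proof}

\point{Stable diagrams}
Let $D$ be stable. Every reversal $w_A$ then maps cells onto cells and preserves their superdimensions. For a linear block $A$ set
\begin{equation}\label{eq:e}
e(A)=\#\{p\mid\sigma_A(p)=\sigma_A(w_Ap)\neq0\}=\sum_{\substack{s,t\in A\\ s<t,\ w_As<w_At}}(a_sb_t+a_tb_s).
\end{equation}
Let $\Gamma(D)$ be the graph whose vertices are the cells, with one edge for each linear block $A$ and each pair $\{s,w_As\}$ of distinct cells in $A$. A cell has degree at most $2$, and a cell of the core has degree at most $1$. So the components are paths and cycles, where we allow cycles of length two.

\begin{proposition}\label{prop:path}
Let $D$ be a stabilization of a coarse diagram. Then no component of $\Gamma(D)$ contains two cells of the core.
\end{proposition}

\begin{proof}
Otherwise there is a path $C$ whose two ends lie in the core. Each cell of $C$ lies on an edge coming from its lower block. Unless it is an end, it also lies on an edge coming from its upper block. Hence every block, including the core, contains an even number of cells of $C$. List these cells as $s_1<\dots<s_{2k}$ and let $U_r$ be the union of the cells $s_{2r-1}$ and $s_{2r}$. Since blocks are intervals, each $U_r$ lies in one upper and one lower block. Thus it lies in one cell of the initial coarse diagram.

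\np
All cells of $C$ have the same superdimension, so they contain indices of a common parity. Therefore $w_A$ reverses the order of the cells of $C$ in $A$, and it permutes the sets $U_r$ contained in $A$. It follows that if every $U_r$ lies in a single cell of a diagram, the same is true after a refinement. By induction $U_1$ lies in a single cell of $D$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $D$ be a stable diagram such that no component of $\Gamma(D)$ contains two cells of the core. Then
\[
\ind_1\fq(D)=\sum_{A\ \rm linear}e(A)+\ind_1\fp_K .
\]
\end{theorem}

\begin{proof}
Let $f$ run over the irreducible set in Proposition \ref{prop:slice}(ii). Write an edge coming from $A$ as $(s,t)$, where $t=w_As$ and $\Hom(V_t,V_s)\subset\fn_A$. On $(\fn_A)_0$ we have
\[
f(X)=\sum_{(s,t)}\tr(\varphi_{ts}X_{st}),
\]
where $X_{st}\in\Hom(V_t,V_s)$ is a block of $X$, the trace is the ordinary one, and the $\varphi_{ts}:V_s\to V_t$ are arbitrary even isomorphisms. The restriction of $f$ to $(\fk\oplus\fn_K)_0$ is arbitrary.

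\np
Decompose $(\fn_A)_1=Y_A\oplus Y'_A$. Here $Y_A$ is the sum of the spaces $\Hom(V_t,V_s)_1$ over the edges $(s,t)$ coming from $A$, and $Y'_A$ is the sum of the other blocks. For such an edge, a term $X_{su}X_{ut}$ of $(X_A^2)_{st}$ pairs $\fk_1$ with $Y_A$ if $u\in\{s,t\}$, and it pairs $Y'_A$ with itself otherwise. Hence $Y'_A$ is an orthogonal summand for $\Phi_f$.

\np
{\bf The summand $Y'_A$.} Since $H$ preserves $Y_A'$, we may compute its corank for the functional $f_A$. By stability, $\sigma(p)=0$ implies $\sigma(\bar p)=0$. So a tile containing a zero has signs $(0)$ or $(+,0,0,-)$, and the coordinates $P_1,Q_4$ of the tiles of the latter kind are exactly the coordinates on $Y_A$. The coordinates on $Y'_A$ therefore correspond to the positions in tiles without zeros. From Section \ref{sec:tiles} we find the coranks of these tiles:
\[
\begin{array}{c|c}
\text{signs}&\text{corank}\\ \hline
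(+,+,+,+),\ (-,-,-,-)&4\\
(+,+,+,-),\ (+,-,-,-),\ (+,+),\ (-,-)&2\\
(+),\ (-)&1\\
(+,+,-,-),\ (+,-,+,-),\ (+,-)&0
\end{array}
\]
In each case the corank is the number of positions with $\sigma(p)=\sigma(\bar p)$. So $Y'_A$ contributes $e(A)$.

\np
It remains to consider $\fk_1\oplus(\fn_K)_1\oplus\bigoplus_AY_A$. Let $X_s\in\gl(V_s)_1$ be the component belonging to the cell $s$. The variable $X_{st}$ of an edge enters $\Phi_f$ only through the term
\[
\tr\big((\varphi_{ts}X_s+X_t\varphi_{ts})X_{st}\big).
\]
We apply Proposition \ref{prop:lag} with the $X_{st}$ in the role of $y$. The kernel of $T$ is then given by the equations
\begin{equation}\label{eq:edge}
X_t=\psi_{ts}X_s\psi_{ts}^{-1},
\end{equation}
one for each edge, where $\psi_{ts}$ is the composition of $\varphi_{ts}$ with the parity operator of $V_s$. The form is an orthogonal sum of one summand for each component of $\Gamma(D)$ which avoids the core, and one further summand containing $(\fp_K)_1$.

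\np
{\bf A cycle.} The source and the target of $T$ have the same dimension. Choose the $\varphi_{ts}$ so that the composition of the maps $\psi_{ts}^{\pm1}$ around the cycle is multiplication by $1$ on the even part and by $2$ on the odd part. Then \eqref{eq:edge} has no nonzero odd solution. So $T$ is bijective and the corank is $0$.

\np
{\bf A path avoiding the core.} The map $T$ is surjective, and \eqref{eq:edge} identifies $\ker T$ with $\gl(V_s)_1$ for any one cell $s$ of the path. The form on $\ker T$ is $\tr(\theta X_s^2)$, where $\theta\in\gl(V_s)_0$ is the sum of the transported restrictions of $f$ to the cells of the path. Thus $\theta$ is arbitrary. For $\theta=\mathrm{id}$ the corank is $0$.

\np
{\bf The last summand.} The remaining components are paths, each with exactly one cell in the core. Again $T$ is surjective, and \eqref{eq:edge} identifies $\ker T$ with $(\fp_K)_1$. The form on $\ker T$ is $\Phi_{\tilde f}$, where $\tilde f\in(\fp_K)^*_0$ is the restriction of $f$ plus the functionals transported to the Levi subalgebra of $\fp_K$ from the other cells of these paths. Every $\tilde f$ occurs, so the smallest corank is $\ind_1\fp_K$.
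\end{proof}

\np
In Example \ref{ex:32}, the reversals of the upper block and of the first lower block reverse the order of their cells. The reversal of the second lower block fixes both $\{\bar2\}$ and $\{3\}$. Hence the odd index is $1$.

\section{Seaweeds of $\gl(m|n)$}\label{sec:gl}

\point{The odd meander}
Let $\fq$ be a seaweed of $\gl(m|n)$, and let $w^\pm$ be the longest element of the Weyl group of $\fl_0^\pm$.

\begin{definition}
The {\it odd meander} of $\fq$ is the graph whose vertices are the odd roots which belong to $\fl^+$ or to $\fl^-$. Every odd root $\alpha$ of $\fl^\pm$ is joined to $w^\pm\alpha$. For a vertex $\alpha$ set
\[
\chi(\alpha)=\dim(\fq\cap\fg_\alpha)-\dim(\fq\cap\fg_{-\alpha}),
\]
and for a connected component $C$ set $\chi(C)=\sum_{\alpha\in C}\chi(\alpha)$.
\end{definition}

\begin{theorem}\label{thm:gl}
For every seaweed $\fq$ of $\gl(m|n)$,
\[
\ind_1\fq=\sum_C\max(\chi(C),0),
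\]
where $C$ runs over the components of the odd meander of $\fq$.
\end{theorem}

\begin{proof}
To any diagram $D$ with empty core and $Z=0$ we attach a weighted graph. Its vertices are the pairs $(p,A)$ of a block $A$ and a position $p$ in $A$, and the weight of $(p,A)$ is $\sigma_A(p)$. An edge of the first kind joins $(p,A)$ to $(w_Ap,A)$. If both indices of $p$ lie in the same cell, an edge of the second kind joins the two vertices with position $p$. Let $\mu(D)$ be the sum of the absolute values of the total weights of the components.

\np
Refinement along $A$ does not change $\mu(D)$. Indeed, it affects only the positions $p$ with $\sigma_A(p)=0$ and $\sigma_A(w_Ap)=\epsilon\neq0$. Let $A'$ be the other block containing such a position. The only neighbour of $(w_Ap,A)$ is $(p,A)$, whose other neighbour is $(p,A')$. By \eqref{eq:sign}, the refinement deletes the edge between $(p,A)$ and $(p,A')$ and gives these vertices the weights $-\epsilon$ and $\epsilon$. This splits off a component of weight $0$, and the remainder has the same total weight as the old component.

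\np
If $D$ is stable, a component containing a vertex of nonzero weight is an orbit of some $w_A$. Hence $\mu(D)=\sum_Ae(A)$ by \eqref{eq:e}. Theorems \ref{thm:ref} and \ref{thm:stable} now give $\ind_1\fq(D)=\mu(D)$ for every $D$ under consideration.

\np
Finally, let $D$ be the diagram of $\fq$. It is coarse, and $w^+$ and $w^-$ are the products of the upper and of the lower reversals. Contracting the edges of the second kind and sending $(i,j)$ to $\nu_i-\nu_j$ identifies our graph with one half of the odd meander, and the weights with the values of $\chi$. The other half consists of the opposite roots. Since $\chi(-C)=-\chi(C)$, the formula follows.
\end{proof}

\point{Two special cases}
For a Borel subalgebra we have $\fl^+=\fg$ and $\fl^-=\fh$. The components are then the orbits of the longest element $w_0$ of the Weyl group of $\fg_0$.

\begin{corollary}
The odd index of a Borel subalgebra of $\gl(m|n)$ is the number of positive odd roots $\alpha$ for which $w_0\alpha$ is positive.
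\end{corollary}

\np
The next statement extends Elashvili's formula.

\begin{corollary}\label{cor:det}
A parabolic subalgebra of $\gl(a+c\,|\,b+d)$ with two diagonal blocks of superdimensions $(a|b)$ and $(c|d)$ has even index $\gcd(a,c)+\gcd(b,d)$ and odd index $|ad-bc|$.
\end{corollary}

\begin{proof}
The even index is given by Elashvili's formula, see \cite{DK} and \cite{Pa}. For the odd index we may assume that $a+c$ and $b+d$ are positive. After interchanging the parities if necessary, we may also assume that $ad\leq bc$. Set
\[
\lambda=\frac a{a+c},\qquad \rho=\frac b{b+d},\qquad \kappa=\rho-\lambda\geq0 .
\]
Consider the half of the odd meander used in the proof of Theorem \ref{thm:gl}. Represent the root formed by the $i$-th even and the $j$-th odd index by the point
\[
(x,y)=\Big(\frac{i-1/2}{a+c},\frac{j-1/2}{b+d}\Big),\qquad\text{and put }\ \delta=y-x .
\]
The involution $w^+$ sends $\delta$ to $-\delta$. On the roots of $\fl^-$, the involution $w^-$ sends $\delta$ to $\kappa-\delta$. A vertex has $\chi=1$ exactly when $x<\lambda$ and $y>\rho$, and then $\delta>\kappa$.

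\np
A vertex with $\chi=1$ is not a root of $\fl^-$, so it is an end of its component. Starting there, apply $w^+$ and $w^-$ alternately. After each application of $w^+$ we have $\delta<0$, and after each application of $w^-$ we have $\delta>\kappa$. In particular no step fixes a vertex. The walk therefore ends after an application of $w^+$, at a root which does not belong to $\fl^-$. This root has $\delta<0$ and hence $\chi=-1$. Thus no component in this half has positive weight. The total weight of the half is $ad-bc$, so Theorem \ref{thm:gl} gives $\ind_1=bc-ad$.
\end{proof}

\begin{remark}
Intersecting $\fq$ with $\fsl(m|n)$ does not change the bracket on $\fq_1$, so it does not change the odd index. Passing further to $\mathfrak{psl}(n|n)$ amounts to imposing $f(\mathrm{id})=0$. The element $\mathrm{id}\in\fk$ is central in each generalized seaweed that occurs, so Proposition \ref{prop:slice} and Theorem \ref{thm:ref} remain valid on this hyperplane. In the proof of Theorem \ref{thm:stable} the condition restricts an individual $\theta$ only when $\Gamma(D)$ is a single path, where it reads $\tr\theta=0$. The cells then have superdimension $(a|a)$. If $a\geq2$, take $\theta$ invertible and traceless on the even part and zero on the odd part; the form $\tr(\theta X^2)$ is still nondegenerate. If $a=1$, this form vanishes. Hence the odd index increases by $2$ if $\Gamma(D)$ is a single path with cells of superdimension $(1|1)$, and it is unchanged otherwise.
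\end{remark}

\section{Seaweeds of $\osp(m|2n)$}\label{sec:osp}

\point{Parabolic subalgebras}
Let $W=\bigoplus_{s=1}^r(V_s\oplus V_s^*)\oplus Z$ be an orthosymplectic space of superdimension $(m|2n)$, graded as in Section \ref{sec:gen}. Let $\fp\subset\osp(W)$ be the parabolic subalgebra of elements of nonnegative degree. As before, $(a_s|b_s)$ is the superdimension of $V_s$. Put $d_s=a_1+\dots+a_s$ and $d_0=0$.

\begin{theorem}\label{thm:par}
In the notation above,
\[
\ind_1\fp=\sum_{d_s\ {\rm odd},\ a_s=0}b_s+\tau .
\]
Here $\tau=0$ unless $d_r$ is odd and $m=2d_r$, in which case
\[
\tau=\dim Z_1+\sum_{d_s=d_r,\ a_s\leq1}b_s .
\]
\end{theorem}

\begin{proof}
Write $A_s=(V_s)_0$ and $B_s=(V_s)_1$. Let $(\ ,\ )$ be the symmetric form on $W_0$ and $\langle\ ,\ \rangle$ the symplectic form on $W_1$. Use the standard identifications
\[
\osp(W)_0=\Lambda^2W_0\oplus S^2W_1,\qquad \osp(W)_1=W_0\otimes W_1 .
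\]
A functional on $\osp(W)_0$ is then a pair consisting of a skew-symmetric form $\omega$ on $W_0$ and a symmetric form $\varphi$ on $W_1$. With a suitable normalization,
\begin{equation}\label{eq:osp}
f([x\otimes u,\,y\otimes v])=\omega(x,y)\langle u,v\rangle+(x,y)\varphi(u,v).
\end{equation}
Set $F_s=A_1\oplus\dots\oplus A_s$. Comparing degrees, we get
\begin{equation}\label{eq:p1}
\fp_1=(F_r^\perp\otimes Z_1)\oplus\bigoplus_{s=1}^rM_s,\qquad M_s=(F_{s-1}^\perp\otimes B_s)\oplus(F_s\otimes B_s^*).
\end{equation}

\np
Apply Theorem \ref{thm:cascade} to $Sp(W_1)$. It allows us to assume that, on the positive degree part of $S^2W_1$, the form $\varphi$ is supported on $\bigoplus_sS^2B_s$ and that fixed bases of the $B_s$ are orthonormal for it. The values of $\varphi$ in negative degree are irrelevant, and we set them to zero. Its values in degree zero and the form $\omega$ remain arbitrary. By \eqref{eq:osp}, the summands $F_r^\perp\otimes Z_1, M_1,\dots,M_r$ of \eqref{eq:p1} are now mutually orthogonal. We find their smallest coranks separately.

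\np
{\bf The summand $F_r^\perp\otimes Z_1$.} For a generic $\varphi$ the space $Z_1$ has a symplectic basis $u_j,v_j$ such that the only nonzero values of $\varphi$ on it are $\varphi(u_j,v_j)=\lambda_j$. The corank is then twice the sum of the coranks of the bilinear forms $\omega+\lambda_j(\ ,\ )$ on $F_r^\perp=F_r\oplus Z_0$.

\np
If $d_r$ is even, take $\omega$ nondegenerate on $F_r$ with radical $Z_0$. If $d_r$ is odd and $Z_0\neq0$, choose a non-isotropic $z\in Z_0$ and take $\omega$ nondegenerate on $F_r\oplus\CC z$ with radical $Z_0\cap z^\perp$. In both cases $\omega+\lambda(\ ,\ )$ is nondegenerate for small $\lambda\neq0$. If $d_r$ is odd and $Z_0=0$, the form is $\omega|_{F_r}$, whose generic corank is $1$. So this summand contributes $\dim Z_1$ if $d_r$ is odd and $m=2d_r$, and $0$ otherwise.

\np
{\bf The summand $M_s$.} Let $u_j$ be the chosen basis of $B_s$ and let $u_j^*$ be the basis of $B_s^*$ with $\langle u_j,u_k^*\rangle=\delta_{jk}$. We have
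\[
F_{s-1}^\perp=F_s\oplus E\oplus A_s^*,\qquad E=\bigoplus_{t>s}(A_t\oplus A_t^*)\oplus Z_0 ,
\]
where $E$ is nondegenerate of dimension $m-2d_s$. Write an element of $M_s$ as
\[
X=\sum_j\big((v_j+z_j+\eta_j)\otimes u_j+x_j\otimes u_j^*\big),\qquad v_j,x_j\in F_s,\quad z_j\in E,\quad \eta_j\in A_s^* .
\]
Define $\gamma:F_s\to E$ by $(z,\gamma x)=\omega(z,x)$, and put $h_{jk}=\varphi(u_j,u_k^*)$. By \eqref{eq:osp},
\begin{align*}
\Phi_f(X)&=\tfrac12\sum_j(z_j+\gamma x_j,z_j+\gamma x_j)+\sum_j\big(\omega(v_j,x_j)+(v_j,\eta_j)\big)+R,\\
R&=\sum_j\big(\omega(\eta_j,x_j)-\tfrac12(\gamma x_j,\gamma x_j)\big)+\sum_{j,k}h_{jk}(\eta_j,x_k).
\end{align*}
The first sum splits off as a nondegenerate summand. Consider the map
\[
T:F_s\oplus A_s^*\to F_s^*,\qquad T(x,\eta)=\omega(\cdot,x)+(\cdot,\eta),
\]
and let $L=\ker T$. By Proposition \ref{prop:lag}, the corank on $M_s$ is
\[
b_s\dim\coker T+\corank(R|_{L^{\oplus b_s}}).
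\]

\np
Fix a generic restriction $\omega|_{F_s}$ and let $N$ be its radical. Then $\dim N$ is $0$ or $1$ according to the parity of $d_s$. The annihilator of the image of $T$ is $N\cap F_{s-1}$. Hence $\dim\coker T=1$ if $d_s$ is odd and $a_s=0$, and $\dim\coker T=0$ otherwise. This accounts for the first sum in the theorem, and it gives
\[
\dim L=a_s+\dim\coker T .
\]

\np
The restriction of $\omega$ to $A_s^*\times F_s$, the map $\gamma$, and the numbers $h_{jk}$ are still free. On $L$ the vector $\eta$ is determined by $x$, and it vanishes exactly on $N\subset L$. So the coordinates of $x$ span $L^*$, and those of $\eta$ span the annihilator of $N$. Consequently $\omega(\eta,x)$ can be any quadratic form on $L$ which vanishes on $N$. With $h=0$ we can therefore make $R$ nondegenerate in each of the following cases:
\begin{itemize}
\item[--] $N=0$;
\item[--] $N\neq0$ and $E\neq0$, by choosing $\gamma(N)$ non-isotropic;
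\item[--] $N\neq0$ and $\dim L\geq2$, by choosing $\gamma=0$ and a nondegenerate form for which $N$ is isotropic.
\end{itemize}
In the remaining case $E=0$ and $L=N\neq0$. Then $\eta=0$ on $L$ and $\gamma=0$, so $R$ vanishes on $L^{\oplus b_s}$ for all values of the parameters and contributes $b_s$. This case occurs exactly when $d_s$ is odd, $m=2d_s$, and $a_s\leq1$. Since $m=2d_s$ forces $d_s=d_r$, these contributions together with that of $F_r^\perp\otimes Z_1$ add up to $\tau$.
\end{proof}

\begin{example}
A Borel subalgebra of $\osp(m|2n)$ is described by the sequence of parities of $\nu_1,\dots,\nu_l$, usually written as a word in the letters $\varepsilon$ (even) and $\delta$ (odd). Its odd index is the number of letters $\delta$ preceded by an odd number of letters $\varepsilon$. If $m$ is even, those among them which follow every $\varepsilon$ are counted twice. For $\osp(2|2)$ the words $\delta\varepsilon$ and $\varepsilon\delta$ give $0$ and $2$. This agrees with Theorem \ref{thm:gl} under the isomorphism $\osp(2|2)\cong\fsl(1|2)$.
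\end{example}

\point{Arbitrary seaweeds}

\begin{theorem}\label{thm:osp}
Let $\fq$ be a seaweed of $\osp(m|2n)$, and let $D$ be any stabilization of its diagram. Then
\[
\ind_1\fq=\sum_{A\ \rm linear}\ \sum_{\substack{s,t\in A\\ s<t,\ w_As<w_At}}(a_sb_t+a_tb_s)\ +\ \ind_1\fp_K .
\]
The last term is given by Theorem \ref{thm:par}, applied to the cells of the core of $D$ and the space $Z$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:diagram} and Theorem \ref{thm:ref} give $\ind_1\fq=\ind_1\fq(D)$. The diagram of $\fq$ is coarse or has empty core. So, by Proposition \ref{prop:path}, Theorem \ref{thm:stable} applies to $D$.
\end{proof}

\begin{example}
In $\osp(7|4)$ take the word $\varepsilon\varepsilon\varepsilon\delta\delta$, with $\fl^+=\gl(2|0)\oplus\osp(3|4)$ and $\fl^-=\gl(3|2)$. The cells are $\{1,2\}$ and $\{3,\bar1,\bar2\}$. The second cell is the core, there is one lower block, and $Z$ has superdimension $(1|0)$. One refinement along the lower block gives the stable diagram $\{1\}\{2\}\{\bar1,\bar2\}\{3\}$. The lower reversal fixes the two middle cells, which contributes $2$. The cells of the core have superdimensions $(0|2)$ and $(1|0)$, and they contribute $0$. Hence $\ind_1\fq=2$.
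\end{example}

\point{Enveloping algebras}
Bell's theorem, \cite{Be}, states that $U(\fq)$ is prime if, for a basis $X_i$ of $\fq_1$, the determinant $\det([X_i,X_j])\in S(\fq_0)$ is nonzero. This condition is equivalent to $\ind_1\fq=0$. Theorems \ref{thm:gl} and \ref{thm:osp} therefore decide it for every seaweed of the two series. We record three instances.

\begin{corollary}
The algebra $U(\fq)$ is prime in each of the following cases:
\begin{enumerate}
\item[(i)] $\fq$ is a seaweed of $\gl(m|n)$ and $\chi(C)=0$ for every component $C$ of its odd meander;
\item[(ii)] $\fq$ is the parabolic subalgebra of Corollary \ref{cor:det} and $ad=bc$;
\item[(iii)] $\fq$ is the parabolic subalgebra of Theorem \ref{thm:par}, all $a_s$ are positive, and $m\not\equiv2\pmod4$.
\end{enumerate}
\end{corollary}

\point{The exceptional superalgebras}
The superalgebras $D(2,1;\alpha)$ share the even part $\fsl(2)^{\oplus3}$ and the odd part $\CC^2\otimes\CC^2\otimes\CC^2$. Their odd brackets differ only by nonzero factors in the three components, see \cite{Ka}, and these factors can be absorbed into $f$. Hence a seaweed of $D(2,1;\alpha)$ has the same odd index as the seaweed of $\osp(4|2)$ with the same roots, to which Theorem \ref{thm:osp} applies. We have not computed the odd indices of the seaweeds of $F(4)$ and $G(3)$.

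\end{document}
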